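\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\Tt}{{\cal T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\proof}[1]{\noindent{\bf Proof#1:\ }}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Convex Billiards Whose Periodic Orbits Are All Hyperbolic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct $C^2$ billiard tables of positive curvature on which every periodic orbit is hyperbolic. The ratio of least to greatest curvature can be arbitrarily close to $1/2$. No such table exists if this ratio is at least $1/2$, or if the boundary is $C^4$.
\end{abstract}

\section{Introduction}

A {\em table} is a closed convex plane curve of class $C^2$ whose curvature $\kappa$ is everywhere positive. Its billiard map is $C^1$ and preserves area, so each periodic orbit has a linearized return map $A\in\Sp(2)$. The orbit is {\em hyperbolic} if $|\tr A|>2$ and {\em elliptic} if $|\tr A|<2$. In a noncircular ellipse, for instance, the major axis is hyperbolic and the minor axis is not.

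Birkhoff \cite{Bi} studied convex billiards as a flattened form of the geodesic flow on a convex surface, where Poincar\'e \cite{Po} had asserted that there is always a stable simple closed geodesic. Grjuntal' \cite{Gr} found convex surfaces whose simple closed geodesics are all hyperbolic, while suitable pinching of the curvature does give a non-hyperbolic closed geodesic \cite{BTZ}. For billiards, the closest earlier work concerns period two: Kozlov \cite{Ko} and Dias Carneiro, Oliffson Kamphorst and Pinto-de-Carvalho \cite{DOP} analyze these orbits, and there are tables on which none of them is elliptic. Once all periods are allowed, stable orbits are hard to avoid. The classical hyperbolic convex billiards \cite{Bu,Wo} do not have $C^2$ boundaries of positive curvature, and smoothing the stadium can create elliptic orbits \cite{BG}. Moreover, a $C^1$ generic area preserving diffeomorphism of a closed surface has elliptic orbits unless it is Anosov \cite{Ne}.

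The billiard form of Poincar\'e's problem is thus whether every table has a non-hyperbolic periodic orbit, of any period. We show in Theorem \ref{main} that the answer is no; to our knowledge these are the first such examples. Their curvature is pinched almost between $1/2$ and $1$, and Theorem \ref{pinched} shows that this constant is sharp. Theorem \ref{smooth} shows that the answer becomes yes for $C^4$ tables. We do not decide the case of $C^3$ tables.

The construction rests on the fact that raising the curvature at the vertices of an orbit moves $A$ along a positive path in $\Sp(2)$, in the sense of Krein \cite{YS} and of Lalonde and McDuff \cite{LM}. Following this path forwards or backwards, we push the eigenvalues to $-1$ and off the circle. They never pass through $1$, so no new orbit of the same period appears, and we can proceed by induction on the period. The idea of removing stability by infinitely many period doublings is that of Bowen and Franks \cite{BF} and Franks and Young \cite{FY}, who built dissipative diffeomorphisms without sinks. The main difficulty here is that the first steps change the curvature by a large amount and might destroy convexity. We control them by trapping the curvature between two barriers at which all short orbits would be hyperbolic.

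\section{Positive Paths Along a Periodic Orbit and Perturbation Lemmas}

An {\em orbit of period} $N\ge2$ is a sequence $x=(P_i)_{i\in\Z/N}$ of points of the table, with $P_i\ne P_{i+1}$, which obeys the law of reflection. Equivalently, it is a critical point of the length $\sum\ell_i$, where $\ell_i=|P_{i+1}-P_i|$. It is {\em primitive} if it is not a repetition of a shorter orbit. Let $\theta_i\in(0,\pi)$ be the angle from the counterclockwise tangent at $P_i$ to the outgoing chord.

We will hold the polygon fixed and treat the curvatures at its vertices as variables. For $k\in\R^N$, put $m_i=2k_i/\sin\theta_i$ and consider the Jacobi equation
\begin{equation}\label{jacobi}
\frac{\eta_i+\eta_{i+1}}{\ell_i}+\frac{\eta_{i-1}+\eta_i}{\ell_{i-1}}=m_i\eta_i .
\end{equation}
In terms of $y_i=(-1)^i\eta_i$, it says that the vector $(y_i,(y_i-y_{i-1})/\ell_{i-1})$ is advanced one step by $F_iR_i$, where
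$$
F_i=\begin{pmatrix}1&\ell_i\\0&1\end{pmatrix},\qquad
R_i=\begin{pmatrix}1&0\\-m_i&1\end{pmatrix}.
$$
The monodromy of (\ref{jacobi}) is therefore
$$A_x(k)=(-1)^NF_NR_N\cdots F_1R_1 .$$
For $|\omega|=1$, define a Hermitian form in $\eta_1,\dots,\eta_N$ by
$$
Q^\omega_x(k)(\eta)=\sum_{i=1}^N\frac{|\eta_i+\eta_{i+1}|^2}{\ell_i}-\sum_{i=1}^Nm_i|\eta_i|^2,
\qquad \eta_{N+1}=\omega\eta_1 .
$$
Its kernel consists of the solutions of (\ref{jacobi}) with $\eta_{i+N}=\omega\eta_i$. So it is degenerate exactly when $\omega$ is an eigenvalue of $A_x(k)$.

When $k_i=\kappa(P_i)$, the matrix $A_x(k)$ is conjugate to the linearized return map. In that case $Q^1_x(k)$ is the Hessian of the length, an arclength variation $\xi_i$ corresponding to $\eta_i=\xi_i\sin\theta_i$. These formulas are standard \cite{KT,MM}. We drop the subscript $x$ when it is clear, and a number in place of $k$ denotes a constant vector.

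By Blaschke's rolling theorem \cite{Bl}, if $a\le\kappa\le b$, then a chord of length $\ell$ which makes the angle $\theta$ with the table at either of its ends satisfies
\begin{equation}\label{roll}
\frac2b\sin\theta\le\ell\le\frac2a\sin\theta .
\end{equation}
Let $\Tt$ be the set of tables which are polar graphs $r=r(\varphi)$ and have $1/4\le\kappa\le2$. Distances between such tables are measured on the functions $r$, and distances between orbits on the polar angles of their vertices. We regard the curvature as a function of $\varphi$:
\begin{equation}\label{polar}
\kappa=\frac{r^2+2r'^2-rr''}{(r^2+r'^2)^{3/2}} .
\end{equation}

\begin{lemma}\label{compact}
Suppose $\Gamma_n\in\Tt$ converge in $C^1$ to $\Gamma\in\Tt$, and $x_n$ is an orbit of $\Gamma_n$ of period $N$. Then a subsequence of the $x_n$ converges, along with its lengths and angles, to an orbit of $\Gamma$ of period $N$.
\end{lemma}

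\proof{}
The exterior angles of a closed polygon add up to at least $2\pi$, so some vertex has $\sin\theta_i\ge\sin(\pi/N)$. By (\ref{roll}), $\sin\theta_{i+1}\ge\frac18\sin\theta_i$ and $\ell_i\ge\sin\theta_i$. Hence all the chords have length at least $8^{-N}\sin(\pi/N)$. The law of reflection involves only first derivatives of the table, so it passes to the limit. $\Box$

\medskip
Now let $k(s)=k+sv$, where every $v_i>0$. Differentiating the product which defines $A=A(k(s))$ gives
\begin{equation}\label{positive}
A'=AJS,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}
Here $S$ is the matrix of the quadratic form $\sum 2v_iy_i^2/\sin\theta_i$ on initial conditions. Since $y_1$ and $y_2$ determine the solution, $S$ is positive definite. Thus $A(k(s))$ is a positive path.

\begin{definition}
A {\bf weighting} of an orbit is a vector $k\in\R^N$ with $k_i=k_j$ whenever $P_i=P_j$. Let $k^0$ be the vector of curvatures of an elliptic orbit. An {\bf exit} for this orbit is a weighting $k^1$ such that the entries of $k^1-k^0$ are all positive or all negative, $A(k)$ is elliptic on the half open segment $[k^0,k^1)$, and $A(k^1)$ has eigenvalue $-1$.
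\end{definition}

The next lemma is Krein's monotonicity of eigenvalues, with a lower bound on their speed of the kind found by Deift and Simon \cite{DS}.

\begin{lemma}\label{krein}
Each elliptic orbit of a table in $\Tt$ has a sign $\sigma=\pm1$ with the following property. For every weighting $v$ with positive entries, the ray $k^0+\sigma sv$, $s\ge0$, has a first point at which $A$ is not elliptic, and this point is an exit. If $v=1$, it occurs at some $s\le\pi/N$.
\end{lemma}

\proof{}
Suppose $A(k)$ is elliptic, and let $\eta\ne0$ solve (\ref{jacobi}) with $\eta_{i+N}=\omega\eta_i$. The number
$$W=-{\rm Im}(\overline{\eta}_i\eta_{i+1})/\ell_i$$
does not depend on $i$. It is nonzero because $\eta$ and $\overline\eta$ are independent. Of the two conjugate eigenvalues, choose the one with $W>0$. Let $\alpha\in(0,2\pi)\setminus\{\pi\}$ be its argument, and normalize so that $W=1$.

Differentiate the identity $Q^\omega(k)(\eta)=0$ as $k$ moves in the direction $v$. The variation of $\eta$ contributes nothing, since $\eta$ is in the kernel. The derivative of the form with respect to $\alpha$ is $2W$. Hence
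$$\alpha'=\sum_i\frac{v_i|\eta_i|^2}{\sin\theta_i}.$$
The normalization gives $|\eta_i||\eta_{i+1}|\ge\ell_i$. Using (\ref{roll}) with $b=2$, we get
$$
\sum_i\frac{|\eta_i|^2}{\sin\theta_i}
\ge\sum_i\frac{|\eta_i||\eta_{i+1}|}{\sqrt{\sin\theta_i\sin\theta_{i+1}}}
\ge\sum_i\frac{\ell_i}{\sqrt{\sin\theta_i\sin\theta_{i+1}}}\ge N .
$$
Take $\sigma=1$ if $\alpha(k^0)<\pi$, and $\sigma=-1$ otherwise. As long as $A$ stays elliptic along the ray, $\alpha$ moves towards $\pi$ with speed at least $N\min v_i$. The lemma follows. $\Box$

\begin{lemma}\label{leave}
Suppose an orbit has a vertex which it visits only once per period, and $k$ is a weighting for which $A(k)$ has eigenvalue $-1$. Then there are weightings arbitrarily close to $k$ for which $A$ is hyperbolic.
\end{lemma}

\proof{}
Number the vertices so that $P_1$ is visited once. If $A(k)=-I$, a small change in $k_1$ multiplies $A$ by a nontrivial shear. So we may assume that $A(k)=-(I+E)$ with $E$ nilpotent and nonzero. Then $E=\pm Jww^T$ for some $w\ne0$. By (\ref{positive}), the derivative of the trace along $k+s$ is
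$$-\tr(EJS)=\pm(Jw)^TS(Jw)\ne0 .$$
Therefore $\tr A<-2$ for small $s$ of the appropriate sign. $\Box$

\medskip
A cutoff perturbation of the table will produce all the curvature vectors in a box, not only those on a segment. Positivity lets us pass from one to the other, as in the comparison theorems of \cite{YS}.

\begin{lemma}\label{box}
Let $k^1$ be an exit. There is a $\tau>0$ such that $Q^1(k)$ is nondegenerate for every $k\in\R^N$ in which each $k_i$ lies within $\tau$ of the closed interval between $k^0_i$ and $k^1_i$.
\end{lemma}

\proof{}
The matrix $A$ never has eigenvalue $1$ on the segment $[k^0,k^1]$. So $Q^1(k^0)$ and $Q^1(k^1)$ are nondegenerate and have the same signature. If each $k_i$ is between $k_i^0$ and $k_i^1$, then $Q^1(k)$ lies between these two forms. By the minimax principle, its $j$th eigenvalue lies between their $j$th eigenvalues, which have the same sign. Thus $Q^1$ is nondegenerate on the closed box, and hence on a neighborhood of it. $\Box$

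\medskip
We need the following theorem of Petkov and Stojanov \cite{PS} (part (i)) and Stojanov \cite{St} (parts (ii) and (iii)).

\begin{theorem}\label{generic}
A $C^\infty$ dense set of smooth tables, which we call {\bf generic}, has these properties.
\begin{description}
\item[(i)] No periodic orbit has a root of unity as an eigenvalue.
\item[(ii)] Two primitive orbits with a common vertex agree up to cyclic relabeling and reversal.
\item[(iii)] A primitive orbit visits each vertex once per period, unless it runs back and forth between two perpendicular reflections. In that case it visits these two vertices once and the others twice.
\end{description}
\end{theorem}

By (i) and Lemma \ref{compact}, a generic table in $\Tt$ has finitely many orbits of each period, and each of them is elliptic or hyperbolic. By (iii), Lemma \ref{leave} applies to all of its primitive orbits.

The last lemma of this section realizes exits by actual changes of the table. Its proof is in Section 5.

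\begin{lemma}\label{surgery}
Let $\Gamma\in\Tt$ be generic, with $1/4<\kappa<2$, and let $M\ge2$. For each primitive elliptic orbit with period in $[M,2M)$, taken up to relabeling and reversal, choose an exit with entries in $(1/4,2)$. Let $V$ be the set of vertices of these orbits. For every $\tau>0$ there is a smooth table $\Gamma'\in\Tt$ such that:
\begin{description}
\item[(i)] $\Gamma'$ is within $\tau$ of $\Gamma$ in $C^1$. It equals $\Gamma$ outside disjoint arcs of length less than $\tau$ about the points of $V$, and these arcs contain no other vertex of an orbit of period less than $2M$.
\item[(ii)] Over the arc about $P\in V$, the curvature of $\Gamma'$ is within $\tau$ of the interval between $k^0(P)$ and $k^1(P)$.
\item[(iii)] $\Gamma$ and $\Gamma'$ have exactly the same orbits of period less than $2M$.
\item[(iv)] The chosen orbits are hyperbolic for $\Gamma'$.
\end{description}
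\end{lemma}

\section{Tables With a Non-hyperbolic Orbit}

Before building the examples, we give two conditions which rule them out. The first follows from the classical stability criterion for period two \cite{Ko,Wo}.

\begin{theorem}\label{pinched}
A table with $\min\kappa\ge\frac12\max\kappa$ has a non-hyperbolic orbit of period $2$.
\end{theorem}

\proof{}
Let $h$ be the support function, so that $h+h''=1/\kappa$. At a minimum of the width $h(\psi)+h(\psi+\pi)$, the two points of support form an orbit of period $2$ whose chord length $\ell$ is the width. Let $\kappa_1,\kappa_2$ be the curvatures at these points. Multiplying out the matrices gives
$$\tr A=4(\ell\kappa_1-1)(\ell\kappa_2-1)-2 .$$
The second derivative of the width is $1/\kappa_1+1/\kappa_2-\ell\ge0$, which is equivalent to $(\ell\kappa_1-1)(\ell\kappa_2-1)\le1$. By (\ref{roll}), $\ell\ge2/\max\kappa\ge1/\min\kappa$, so both factors are nonnegative. Hence $|\tr A|\le2$. $\Box$

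\medskip
The second condition is regularity. For very smooth tables, the conclusion below is what Lazutkin's normal form near the boundary \cite{La} leads one to expect. We give a direct argument which needs only four derivatives.

\begin{theorem}\label{smooth}
A table of class $C^4$ has a primitive non-hyperbolic orbit of period $N$ for every sufficiently large $N$.
\end{theorem}

The proof uses the function $g=\kappa^{-1/3}$, which comes from Lazutkin's coordinates, as an approximate solution of (\ref{jacobi}). The required expansion is verified in Section 5.

\begin{lemma}\label{expansion}
Let $P$ be a point of a $C^4$ table. For small $\theta>0$, let $P^\pm$ be the other ends of the two chords from $P$ which make the angle $\theta$ with the tangent line, and let $\ell^\pm$ be their lengths. Then, uniformly in $P$,
$$\ell^\pm=\frac{2\theta}{\kappa(P)}(1+O(\theta))$$
and
$$
\frac{g(P)+g(P^+)}{\ell^+}+\frac{g(P)+g(P^-)}{\ell^-}-\frac{2\kappa(P)g(P)}{\sin\theta}=o(\theta).
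$$
\end{lemma}

\proof{ of Theorem \ref{smooth}}
Birkhoff's minimax argument \cite{Bi,KT} gives an orbit which is a convex $N$-gon and at which the Hessian $Q^1$ of the length is not negative definite. Traverse it counterclockwise, so that $\sum\theta_i=\pi$.

We first check that all its angles are small. Apply the first estimate of Lemma \ref{expansion} at both ends of a chord. Since $\kappa$ is Lipschitz, there are constants $C,\theta_*>0$ such that $\theta_{i+1}\le\theta_ie^{C\theta_i}$ whenever $\theta_i\le\theta_*$. Some angle is at most $\pi/N$. Starting there, induction gives $\theta_i\le e^{C\pi}\pi/N$ for all $i$, provided this bound is less than $\theta_*$.

Write $g_i=g(P_i)$, and let $e_i$ be the left side of the second estimate of Lemma \ref{expansion} at $(P_i,\theta_i)$. Since $\sum\theta_i=\pi$, we have $\sum|e_i|\to0$ as $N\to\infty$. Substituting $\eta_i=g_iu_i$ gives the identity
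$$
Q^{-1}(\eta)=-\sum_i\frac{g_ig_{i+1}}{\ell_i}|u_{i+1}-u_i|^2+\sum_ig_ie_i|u_i|^2 ,
$$
where $Q^{-1}$ is the form $Q^\omega$ with $\omega=-1$. Let $L$ be the length of the table. Since $u_{i+N}=-u_i$,
$$
4\max|u_i|^2\le\Big(\sum_i|u_{i+1}-u_i|\Big)^2\le L\sum_i\frac{|u_{i+1}-u_i|^2}{\ell_i}.
$$
So $Q^{-1}$ is negative definite for large $N$.

The largest eigenvalue of $Q^\omega$ is thus nonnegative at $\omega=1$ and negative at $\omega=-1$. It vanishes at some $\omega$ on the unit circle, and this $\omega$ is an eigenvalue of $A$. $\Box$

\section{Tables With Only Hyperbolic Orbits}

We come to the main result.

\begin{theorem}\label{main}
For every $\eps\in(0,1/10)$ there is a $C^2$ table, within $2\eps$ of the unit circle in $C^1$, whose curvature satisfies
$$\tfrac12-2\eps<\kappa<1+2\eps$$
and all of whose periodic orbits are hyperbolic.
\end{theorem}

We will treat the periods in the blocks $[2^j,2^{j+1})$, one block at a time. By Lemma \ref{krein}, the $j$th block requires a change of curvature of at most about $\pi2^{-j}$. These changes are summable, but the first few are too large to guarantee positive curvature. Fix a power of two $N_0$ with $8/N_0<\eps$. For periods below $N_0$ we will use the following barriers in place of that estimate.

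\begin{lemma}\label{barrier}
There exist a generic table $\Gamma_1$ within $\eps$ of the unit circle in $C^1$, a number $\delta_0\in(0,\eps)$, and an upper semicontinuous step function $f(\varphi)\ge\frac12-\eps$, with two properties.
\begin{description}
\item[(i)] The curvature $\kappa_1$ of $\Gamma_1$ satisfies $f<\kappa_1<1+\eps$.
\item[(ii)] Let $x$ be an orbit of period $N<N_0$ of any table in $\Tt$ which is within $\delta_0$ of $\Gamma_1$ in $C^1$. If $\varphi_1,\dots,\varphi_N$ are the polar angles of its vertices, then the matrices
$$A_x(f(\varphi_1),\dots,f(\varphi_N))\qquad\mbox{and}\qquad A_x(1+\eps)$$
are both hyperbolic.
\end{description}
\end{lemma}

\proof{}
On the unit circle, an orbit has constant angle $\theta$ and chords of length $2\sin\theta$. Give it the constant weighting $\lambda$. Then $A(\lambda)=(-FR)^N$ and $\tr(-FR)=4\lambda-2$, so $A(1+\eps)$ is hyperbolic. The sequences $\eta_j=e^{\sqrt{-1}\,j\psi}$, with $N\psi$ an odd multiple of $\pi$, diagonalize $Q^{-1}(\lambda)$. Its largest eigenvalue is
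$$\frac{2}{\sin\theta}\Big(\cos^2\frac{\pi}{2N}-\lambda\Big).$$
Choose $\lambda_0$ with $\cos^2(\pi/2N_0)<\lambda_0<1$. For $2\le N<N_0$, this eigenvalue is negative at $\lambda=\lambda_0$ and positive at $\lambda=\frac12-\frac\eps2$.

By Lemma \ref{compact}, these two signs and the hyperbolicity of $A(1+\eps)$ persist for all orbits of period less than $N_0$ on nearby tables. Let $\Gamma_1$ be such a table which is generic, is within $\eps$ of the circle in $C^1$, and has $\lambda_0<\kappa_1<1+\eps$.

Let $x$ be a primitive orbit of $\Gamma_1$ of period less than $N_0$. By continuity, $Q_x^{-1}(\lambda)$ is degenerate for some $\lambda$ strictly between $\frac12-\frac\eps2$ and $\lambda_0$. Lemma \ref{leave} then gives a weighting $f_x$, with entries in $(\frac12-\eps,\lambda_0)$, for which $A_x$ is hyperbolic.

Up to relabeling and reversal there are finitely many such orbits, and no two share a vertex. Choose disjoint closed intervals centered at the polar angles of all their vertices. Put $f=f_x(P)$ on the interval about a vertex $P$ of $x$, and $f=\frac12-\eps$ elsewhere. Then (i) holds.

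Suppose (ii) failed for every $\delta_0$. By Lemma \ref{compact}, a sequence of offending orbits would converge to an orbit of $\Gamma_1$, which is a repetition of one of the primitive orbits above. The function $f$ is locally constant near its vertices. So both matrices in (ii) would converge to hyperbolic matrices, a contradiction. $\Box$

\medskip
\proof{ of Theorem \ref{main}}
We construct smooth tables $\Gamma_j\in\Tt$ for $j\ge1$, with polar functions $r_j$ and curvatures $\kappa_j$, starting from the table of Lemma \ref{barrier}.

Once $\Gamma_j$ is known, Lemma \ref{compact} gives a number $\delta_j>0$ with the following property. If a table in $\Tt$ is within $\delta_j$ of $\Gamma_j$ in $C^1$, then each of its orbits of period less than $2^j$ is within $2^{-j}$ of an orbit of $\Gamma_j$ of the same period. We will arrange that:
\begin{description}
\item[(a)] Every orbit of $\Gamma_j$ of period less than $2^j$ is hyperbolic.
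\item[(b)] If $2^j\le N_0$, then $f<\kappa_j<1+\eps$.
\item[(c)] If $2^j\ge N_0$, then $|\kappa_{j+1}-\kappa_j|<4\cdot2^{-j}$.
\item[(d)] $\|r_{j+1}-r_j\|_{C^1}<2^{-j}\min(\delta_0,\dots,\delta_j)$.
\item[(e)] For each $N<2^j$ there is a bijection from the orbits of period $N$ of $\Gamma_j$ to those of $\Gamma_{j+1}$. It moves each orbit by less than $2^{-j}$, and multiplies $|\tr A|-2$ by at least $1-2^{-j}$.
\end{description}
Conditions (b) and (c) keep all the curvatures between $\frac12-\eps-8/N_0$ and $1+\eps+8/N_0$, and so in $(1/4,2)$. Condition (d) keeps all the tables within $\delta_0$ of $\Gamma_1$. For $j=1$, (a) is empty and (b) is part of Lemma \ref{barrier}.

Suppose $\Gamma_j$ has been constructed, and let $M=2^j$. Its orbits of period less than $M$ are nondegenerate. By Lemma \ref{compact} and the implicit function theorem, they are finite in number, and a $C^2$ small perturbation continues each of them and creates no others. Choose a generic table $\Gamma^*$ so close to $\Gamma_j$ that it satisfies (a), and satisfies (b)--(e) when put in place of $\Gamma_{j+1}$. Note that (b) is an open condition because $f$ is upper semicontinuous.

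Next we choose an exit for each primitive elliptic orbit $x$ of $\Gamma^*$ with period in $[M,2M)$. Let $k^0$ be its curvature vector and $\sigma$ its sign from Lemma \ref{krein}. There are two cases.

If $M<N_0$, then the period of $x$ is less than $N_0$. When $\sigma=1$, follow the segment from $k^0$ to the constant weighting $1+\eps$. When $\sigma=-1$, follow the segment from $k^0$ to $(f(\varphi_i))$. By (b), the segment points in a direction allowed by Lemma \ref{krein}. By Lemma \ref{barrier}, $A_x$ is hyperbolic at its far end. So there is an exit $k^1$ in the interior of the segment, and
$$f(\varphi_i)<k^1_i<1+\eps\qquad\mbox{for all }i.$$

If $M\ge N_0$, take the exit given by Lemma \ref{krein} with $v=1$. It satisfies $|k^1_i-k^0_i|\le\pi/M$.

In both cases the exits have entries in $(1/4,2)$. Apply Lemma \ref{surgery} to $\Gamma^*$, and call the result $\Gamma_{j+1}$. No orbit of period less than $2M$ is created. The elliptic ones become hyperbolic, and the table is unchanged near the vertices of the others. This gives (a) for $j+1$, and (e).

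For small $\tau$, part (i) of Lemma \ref{surgery} gives (d). In the first case, part (ii) gives (b), since $f\le f(\varphi_i)$ near $\varphi_i$. In the second case it gives (c), provided we took the curvature of $\Gamma^*$ within $1/(2M)$ of $\kappa_j$. This completes the induction.

By (c) and (d), the $r_j$ converge in $C^1$ and the $\kappa_j$ converge uniformly. By (\ref{polar}), the $r_j$ then converge in $C^2$. The limit is a table $\Gamma\in\Tt$ which satisfies the stated bounds. By (d), it is within $\delta_j$ of $\Gamma_j$ for every $j$.

Let $x$ be any periodic orbit of $\Gamma$, and let $N$ be its period. By (e), the orbits of period $N$ of the tables $\Gamma_j$ with $2^j>N$ form finitely many convergent sequences. For each such $j$, the orbit $x$ is within $2^{-j}$ of the $j$th term of one of them. Hence $x$ is the limit of one of these sequences.

Along this sequence $|\tr A|-2$ is bounded below by a positive number, because $\prod_{j\ge1}(1-2^{-j})>0$. The tables converge in $C^2$, so the matrices $A$ converge to the matrix of $x$. Therefore $x$ is hyperbolic. $\Box$

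\section{Proofs of the Technical Lemmas}

Two lemmas remain to be proved. We recall what each asserts before giving its proof.

\medskip
\noindent{\bf Lemma \ref{surgery}}\ {\em The primitive elliptic orbits of a generic table with periods in $[M,2M)$ can be made hyperbolic by a $C^1$ small change near their vertices. The change keeps the curvature within $\tau$ of the intervals determined by the chosen exits, and it preserves the set of orbits of period less than $2M$.}

\medskip
\proof{}
Decrease $\tau$ so that Lemma \ref{box} holds for each of the finitely many chosen orbits, and so that the enlarged intervals lie in $(1/4,2)$. By Lemma \ref{leave}, each chosen orbit has a weighting $k^2$ within $\tau/4$ of its exit for which $A$ is hyperbolic. The orbits have no vertices in common, so $d_P=k^2(P)-k^0(P)$ is well defined for $P\in V$.

Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. For $\beta>0$, put
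$$u(t)=\tfrac12t^2\chi(\beta\log|t|).$$
This function is smooth, is supported in $[-1,1]$, and equals $t^2/2$ near $0$. Also
$$u''=\chi+\tfrac32\beta\chi'+\tfrac12\beta^2\chi'',$$
with the right side evaluated at $\beta\log|t|$. Fix $\beta$ so small that each $d_Pu''$ stays within $\tau/4$ of the interval between $0$ and $d_P$.

Let $\varphi_P$ be the polar angle of $P$, and let $c_P$ be the value of $(r^2+r'^2)^{3/2}/r$ there. For small $s>0$, define $\Gamma_s$ by
$$
r_s(\varphi)=r(\varphi)-\sum_{P\in V}c_P\,d_P\,s^2\,u\Big(\frac{\varphi-\varphi_P}{s}\Big).
$$
As $s\to0$, we have $r_s\to r$ in $C^1$, and $r_s''$ stays bounded. By (\ref{polar}), the curvature is
$$
\kappa_s(\varphi)=\kappa(\varphi)+\sum_{P\in V}d_P\,u''\Big(\frac{\varphi-\varphi_P}{s}\Big)+o(1),
$$
uniformly in $\varphi$. So for small $s$, the curve $\Gamma_s$ is in $\Tt$ and satisfies (i) and (ii).

At $\varphi_P$, the values of $r$ and $r'$ are unchanged and the curvature is exactly $k^2(P)$. Thus every orbit of $\Gamma$ of period less than $2M$ is an orbit of $\Gamma_s$, and (iv) holds.

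It remains to show that there are no other orbits of these periods. Otherwise, along some sequence $s\to0$, the table $\Gamma_s$ has an orbit $x_s$ of a fixed period $N<2M$ which is not an orbit of $\Gamma$. By Lemma \ref{compact}, we may assume that $x_s$ converges to an orbit $x$ of $\Gamma$. Regard $x_s$ and $x$ as distinct critical points of the length function $L_s(\varphi_1,\dots,\varphi_N)$ of $\Gamma_s$.

If $x$ has no vertex in $V$, then for small $s$ the function $L_s$ agrees with the length function of $\Gamma$ on a fixed neighborhood of $x$. This is impossible, because $x$ is a nondegenerate critical point of that function.

So $x$ runs over one of the chosen orbits. It does so only once, since $N<2M$. Integrating the Hessian along the segment between the two critical points gives
$$
H_s(x_s-x)=0,\qquad H_s=\int_0^1{\rm Hess}\,L_s\big(x+t(x_s-x)\big)\,dt .
$$
The Hessian of the length depends continuously on the angles $\varphi_i$ and on the values of $r_s$, $r_s'$ and $\kappa_s$ at those angles. Along the segment, the angles and the values of $r_s$ and $r_s'$ tend to those of the orbit $x$, while $\kappa_s$ stays bounded. At $x$, with curvatures $k$, the Hessian is $DQ_x^1(k)D$, where $D$ is the invertible diagonal matrix with entries $(r^2+r'^2)^{1/2}\sin\theta_i$. Since $Q^1_x(k)$ is affine in $k$, it follows that
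$$H_s=DQ_x^1(\overline k_s)D+o(1),$$
where $\overline k_s$ is the average of the curvature vectors along the segment.

For small $s$, our formula for $\kappa_s$ puts all these vectors in the enlarged box of Lemma \ref{box}. The box is convex, so it contains $\overline k_s$. It is also compact, so the matrices $Q^1_x(\overline k_s)$ have uniformly bounded inverses. Hence $H_s$ is invertible for small $s$, and $x_s=x$. This contradiction proves (iii). $\Box$

\bigskip
\noindent{\bf Lemma \ref{expansion}}\ {\em On a $C^4$ table, with $g=\kappa^{-1/3}$, we have $\ell^\pm=(2\theta/\kappa(P))(1+O(\theta))$ and
$$
\frac{g(P)+g(P^+)}{\ell^+}+\frac{g(P)+g(P^-)}{\ell^-}-\frac{2\kappa(P)g(P)}{\sin\theta}=o(\theta),
$$
uniformly in $P$.}

\medskip
\proof{}
Near $P$, write the table as a graph over its tangent line,
$$Y=aX^2+bX^3+cX^4+o(X^4),\qquad a=\kappa(P)/2 .$$
All the remainders below are uniform in $P$, because the fourth derivative of the table is uniformly continuous.

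The line $Y=tX$ meets the graph again where $t=aX+bX^2+cX^3+o(X^3)$. Inverting this relation gives $X=t/a+O(t^2)$ and
$$
\frac1X=\frac at+\frac ba+\Big(\frac c{a^2}-\frac{b^2}{a^3}\Big)t+o(t).
$$
The points $P^\pm$ correspond to $t=\pm\tan\theta$, and $\ell^\pm=\pm X/\cos\theta$. This proves the first estimate.

The curvature of the graph is
$$
2a\Big(1+\frac{3b}aX+\Big(\frac{6c}a-6a^2\Big)X^2+o(X^2)\Big).
$$
Raising it to the power $-1/3$, we obtain
$$
\frac{g}{g(P)}=1-\frac baX+qX^2+o(X^2),\qquad q=2a^2-\frac{2c}a+\frac{2b^2}{a^2}.
$$
Therefore
$$
\frac{g(P)+g}{g(P)X}
=\frac{2a}t+\frac ba+\Big(\frac{2c}{a^2}-\frac{2b^2}{a^3}+\frac qa\Big)t+o(t)
=\frac{2a}t+\frac ba+2at+o(t).
$$
Subtract the value at $t=-\tan\theta$ from the value at $t=\tan\theta$, and multiply by $g(P)\cos\theta$. The result is
$$
\frac{g(P)+g(P^+)}{\ell^+}+\frac{g(P)+g(P^-)}{\ell^-}
=4a\,g(P)\Big(\frac{\cos^2\theta}{\sin\theta}+\sin\theta\Big)+o(\theta).
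$$
The main term on the right is $2\kappa(P)g(P)/\sin\theta$, as required. $\Box$

\begin{thebibliography}{99}

\bibitem{BTZ} W. Ballmann, G. Thorbergsson and W. Ziller, Closed geodesics on positively curved manifolds, {\em Ann. of Math.} 116 (1982), 213--247.

\bibitem{Bi} G. D. Birkhoff, On the periodic motions of dynamical systems, {\em Acta Math.} 50 (1927), 359--379.

\bibitem{Bl} W. Blaschke, {\em Kreis und Kugel}, Veit, Leipzig, 1916.

\bibitem{BF} R. Bowen and J. Franks, The periodic points of maps of the disk and the interval, {\em Topology} 15 (1976), 337--342.

\bibitem{Bu} L. A. Bunimovich, On the ergodic properties of nowhere dispersing billiards, {\em Comm. Math. Phys.} 65 (1979), 295--312.

\bibitem{BG} L. A. Bunimovich and A. Grigo, Focusing components in typical chaotic billiards should be absolutely focusing, {\em Comm. Math. Phys.} 293 (2010), 127--143.

\bibitem{DS} P. Deift and B. Simon, Almost periodic Schr\"odinger operators III, {\em Comm. Math. Phys.} 90 (1983), 389--411.

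\bibitem{DOP} M. J. Dias Carneiro, S. Oliffson Kamphorst and S. Pinto-de-Carvalho, Elliptic islands in strictly convex billiards, {\em Ergodic Theory Dynam. Systems} 23 (2003), 799--812.

\bibitem{FY} J. Franks and L.-S. Young, A $C^2$ Kupka--Smale diffeomorphism of the disk with no sources or sinks, Lecture Notes in Math. 898, Springer, 1981, 90--98.

\bibitem{Gr} A. I. Grjuntal', The existence of convex spherical metrics all of whose closed nonselfintersecting geodesics are hyperbolic, {\em Math. USSR Izv.} 14 (1980), 1--16.

\bibitem{Ko} V. V. Kozlov, Two-link billiard trajectories: extremal properties and stability, {\em J. Appl. Math. Mech.} 64 (2000), 903--907.

\bibitem{KT} V. V. Kozlov and D. V. Treshchev, {\em Billiards: A Genetic Introduction to the Dynamics of Systems with Impacts}, Amer. Math. Soc., 1991.

\bibitem{LM} F. Lalonde and D. McDuff, Positive paths in the linear symplectic group, {\em The Arnold--Gelfand Mathematical Seminars}, Birkh\"auser, 1997, 361--387.

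\bibitem{La} V. F. Lazutkin, The existence of caustics for a billiard problem in a convex domain, {\em Math. USSR Izv.} 7 (1973), 185--214.

\bibitem{MM} R. S. MacKay and J. D. Meiss, Linear stability of periodic orbits in Lagrangian systems, {\em Phys. Lett. A} 98 (1983), 92--94.

\bibitem{Ne} S. Newhouse, Quasi-elliptic periodic points in conservative dynamical systems, {\em Amer. J. Math.} 99 (1977), 1061--1087.

\bibitem{PS} V. Petkov and L. Stojanov, Spectrum of the Poincar\'e map for periodic reflecting rays in generic domains, {\em Math. Z.} 194 (1987), 505--518.

\bibitem{Po} H. Poincar\'e, Sur les lignes g\'eod\'esiques des surfaces convexes, {\em Trans. Amer. Math. Soc.} 6 (1905), 237--274.

\bibitem{St} L. Stojanov, Generic properties of periodic reflecting rays, {\em Ergodic Theory Dynam. Systems} 7 (1987), 597--609.

\bibitem{Wo} M. Wojtkowski, Principles for the design of billiards with nonvanishing Lyapunov exponents, {\em Comm. Math. Phys.} 105 (1986), 391--414.

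\bibitem{YS} V. A. Yakubovich and V. M. Starzhinskii, {\em Linear Differential Equations with Periodic Coefficients}, Wiley, 1975.

\end{thebibliography}

\end{document}
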